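\documentclass[12pt]{amsart}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lef}{\operatorname{Lef}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Ranks of periodic complexes]
{Cyclic powers and the ranks of periodic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using cyclic permutations of high tensor powers, we bound the Euler
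characteristic of a $2$-periodic complex supported at a point of $\C^n$ in
terms of the logarithm of its rank. We deduce that a graded complex with a
sufficiently long gap after its lowest generator has rank at least
$\exp(cn^{2/3})$. For complexes coming from graded dg manifolds with such a
gap, the bound becomes exponential in $n$.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{PV} Polishchuk and Vaintrob obtained Witten's top Chern class from
the localized Chern character of a $2$-periodic complex, namely a spinor
bundle on which an isotropic section acts. The rank of this complex is
exponential in the degree of the class it produces, and one expects that no
much smaller complex has so small a support. A precise prediction is due to
Buchweitz, Greuel and Schreyer~\cite{BGS}. Their conjecture implies that a
nontrivial matrix factorization of an isolated singularity in $n$ variables
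has total rank at least $2^{\lceil n/2\rceil}$, which is the rank of the
spinor factorization of a quadric. This is known for quadrics~\cite{Kn} and,
in a suitable sense, for generic polynomials~\cite{Er}; see~\cite{BW} for a
discussion. For the factorizations corresponding to Ulrich bundles there is a
linear bound~\cite{LRT}, and a bound which is exponential for each fixed
degree~\cite{DRV}.

There is a parallel problem for bounded free complexes whose cohomology has
finite length. A bound linear in $n$ was proved in~\cite{ABI}.
Walker~\cite{W} obtained the sharp bound $2^n$ for resolutions of modules by
studying the transposition on the tensor square. Iyengar and Walker~\cite{IW}
showed that this bound fails for general complexes unless the characteristic
is $2$. In characteristic $2$ it was recently proved by VandeBogert~\cite{V},
whose argument depends on the Frobenius map. In characteristic zero, Walker's
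method applies to a complex only when its Euler characteristic exceeds
$2^{-n}$ times the length of its cohomology.
\medskip

Here we extend the range of this method by using tensor powers whose order is
about $n/\log N$, where $N$ is the rank of the complex. In the graded case we
find that the alternating Betti polynomial $P(t)$ of a complex of small rank
must be exponentially small on a whole arc around $t=1$
(Theorem~\ref{arc}). This conflicts with the presence of an isolated lowest
term in $P$, and leads to two lower bounds for $N$ (Theorems~\ref{gap}
and~\ref{zerofree}). Neither requires the ordinary Euler characteristic to be
nonzero.

For example, consider an exact complex of sums of line bundles on $\P^{n-1}$
in which $\OO$ occurs once and all the other summands are $\OO(-a)$ with
$g\le a\le\Lambda$. We show that its rank satisfies
$$\log 2N\ \ge\ \frac n3\Bigl(\frac g\Lambda\Bigr)^{1/3}.$$
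When the degrees lie in the same range as for a Koszul complex, so that
$\Lambda=ng$, the right-hand side is $n^{2/3}/3$. In this range the linear
constraints on Betti numbers give no more than a multiple of $n^{1/2}$. If the
complex comes from a graded dg manifold, finite over $\C^n$, whose generators
have degree at least $g$ and on which $n$ parameters of degree $O(g)$ are
exact, then the rank is exponential in $n$. The constants do not depend on
$g$.

These results fall short of the conjecture of~\cite{BGS}, and also of an
exponential bound for arbitrary complexes. The method sees only Euler
characteristics, so it says nothing when $P$ vanishes identically.
\medskip

Section~\ref{cyclic} treats cyclic powers of periodic complexes without a
grading. Section~\ref{graded} contains the estimate on an arc and the two
lower bounds. In Section~\ref{applications} we apply them to complexes of
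line bundles and to dg algebras, and give some examples.

The comparison of a trace on a tensor power with the total length of its
cohomology is Walker's idea. The description of Adams operations by cyclic
powers goes back to Atiyah~\cite{A}, and was developed for matrix
factorizations by Brown, Miller, Thompson and Walker~\cite{BMTW}. The use of
harmonic measure to show that a polynomial with a large lowest term cannot be
too small on an arc follows Borwein and Erd\'elyi~\cite{BE}.
\medskip

\noindent
{\em Conventions.\/}
We work over $\C$ and assume that $n\ge2$. A periodic complex is a
$\Z/2\Z$-graded module or sheaf $V=V^+\oplus V^-$ with an odd endomorphism $d$
such that $d^2=0$. A bounded complex gives a periodic one by summing its even
and its odd terms. Tensor products follow the usual sign rule. We set
$$\rk V=\rk V^++\rk V^-,$$
$$h(V)=\dim H^+(V)+\dim H^-(V),\qquad \chi(V)=\dim H^+(V)-\dim H^-(V).$$
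Logarithms are natural, and $e$ is their base.

\section{Cyclic powers}\label{cyclic}

\subsection{Trace formula}

Let $W$ be a periodic complex with $h(W)<\infty$, and let $\sigma$ be an even
automorphism of $W$ of finite order. We denote by $\Lef(\sigma,W)$ the
supertrace of $\sigma$ on the cohomology. By the six-term exact sequence,
this number is additive in equivariant exact triples. If $W$ itself is
finite-dimensional, it equals the supertrace of $\sigma$ on $W$. Since the
eigenvalues of $\sigma$ are roots of unity, we have
\begin{equation}\label{lefbound}
|\Lef(\sigma,W)|\le h(W).
\end{equation}

From now on $\sigma$ denotes the cyclic permutation of the factors of a
$k$-th tensor power.

\begin{lem}\label{supertrace}
Let $u$ be an even diagonalizable operator on a finite-dimensional
$\Z/2\Z$-graded vector space $E$. Then
$$\str(\sigma u^{\otimes k},E^{\otimes k})=\str(u^k,E).$$
\end{lem}

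\begin{proof}
Choose a basis of homogeneous eigenvectors. In the induced basis of
$E^{\otimes k}$, only the vectors $v^{\otimes k}$ contribute to the trace. Let
$\lambda$ be the eigenvalue of $v$. If $v$ is even, the contribution is
$\lambda^k$. If $v$ is odd, then $\sigma$ acts on $v^{\otimes k}$ by
$(-1)^{k-1}$ and the parity of $v^{\otimes k}$ gives the sign $(-1)^k$, so the
contribution is $-\lambda^k$.
\end{proof}

Let $X$ be a smooth variety of dimension $n$, and let $V\neq0$ be a periodic
complex of vector bundles on $X$. We assume that $V$ is strictly exact off a
point $x$ in the sense of~\cite{PV}, that is, locally contractible on
$X\setminus\{x\}$. Then all tensor powers of $V$ have the same property, so
their cohomology is finite-dimensional. Note also that $\rk V\ge2$. The number
$\chi(V)$ is the $K$-theoretic counterpart of the localized Chern character
(see~\cite{Ch}).

The next formula is essentially known; compare~\cite{BMTW} for prime $k$. We
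need it for all $k$, so we include a proof.

\begin{prop}\label{trace}
For every $k\ge1$ one has $\Lef(\sigma,V^{\otimes k})=k^n\chi(V)$.
\end{prop}

\begin{proof}
We can assume that $X$ is affine. Let $B$ be the local ring of $X^k$ at
$(x,\ldots,x)$, and let $W$ be the stalk of the external power
$V^{\boxtimes k}$ at this point. By the K\"unneth formula,
$H(W)=H(V)^{\otimes k}$. Hence Lemma~\ref{supertrace} gives
$\Lef(\sigma,W)=\chi(V)$.

Choose local coordinates $z_1,\ldots,z_n$ at $x$, and let $U\subset B$ be the
linear span of the differences $z_i^{(a)}-z_i^{(b)}$ of their pull-backs from
the factors. The Koszul complex $K=\bigwedge^\bullet U\otimes B$ is a finite
equivariant resolution of the local ring of the diagonal. Since $W$ is free,
$W\otimes_BK$ is equivariantly quasi-isomorphic to the stalk of
$V^{\otimes k}$ at $x$. Filtering by the Koszul degree we get
$$\Lef(\sigma,V^{\otimes k})
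=\Lef(\sigma,W)\sum_j(-1)^j\tr\bigl(\sigma,{\textstyle\bigwedge^j}U\bigr)
=\chi(V)\det(1-\sigma,U).$$
Every $k$-th root of unity other than $1$ occurs $n$ times as an eigenvalue of
$\sigma$ on $U$, and $1$ does not occur. Therefore the determinant is $k^n$.
\end{proof}

\subsection{Cohomology of tensor products}

We will use two standard estimates.

\begin{lem}\label{upper}
\textup{(i)} If $W$ is a bounded complex of vector bundles on $X$, then
$$h(W\otimes V)\le\rk W\cdot h(V).$$

\textup{(ii)} Let $W$ be a periodic complex of free modules of finite rank
over a Noetherian $\C$-algebra $R$. Let $f_1,\ldots,f_n$ be a regular sequence
with $\mu=\dim R/(f_1,\ldots,f_n)<\infty$. If multiplication by each $f_i$ on
$W$ is homotopic to zero, then
$$h(W)\le2^{-n}\mu\rk W.$$
\end{lem}

\begin{proof}
(i) Filter $W$ by the cohomological degree. Near $x$, the quotients of the
induced filtration on $W\otimes V$ consist of $\rk W$ copies of $V$ in total,
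up to shifts.

(ii) Set $W_i=W/(f_1,\ldots,f_i)W$. Multiplication by $f_{i+1}$ on $W_i$ is
injective and induces zero on cohomology. Hence $h(W_{i+1})=2h(W_i)$, and so
$2^nh(W)=h(W_n)\le\dim W_n=\mu\rk W$.
\end{proof}

\subsection{Bounds for the Euler characteristic}

For $N\ge2$ we will always take
\begin{equation}\label{choice}
k=\Bigl\lceil\frac n{\log N}\Bigr\rceil,\qquad\text{so that}\qquad
\frac{N^{k-1}}{k^n}\le\Bigl(\frac{e\log N}n\Bigr)^n.
\end{equation}
The inequality holds because $(k-1)\log N<n\le k\log N$.

\begin{thm}\label{euler}
Let $V$ be as above, and let $N=\rk V$.

\textup{(i)} If $V$ comes from a bounded complex, then
$$|\chi(V)|\le\Bigl(\frac{e\log N}n\Bigr)^nh(V).$$

\textup{(ii)} In general, let $f_1,\ldots,f_n\in\OO_{X,x}$ be a system of
parameters of colength $\mu$ whose action on $V_x$ is homotopic to zero. Then
$$|\chi(V)|\le N\Bigl(\frac{e\log N}{2n}\Bigr)^n\mu.$$
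\end{thm}

\begin{proof}
By Proposition~\ref{trace} and (\ref{lefbound}) we have
$k^n|\chi(V)|\le h(V^{\otimes k})$. In case (i), Lemma~\ref{upper}(i) bounds
the right-hand side by $N^{k-1}h(V)$. In case (ii), a homotopy for $f_i$ on
the first factor gives one on $V^{\otimes k}$, so Lemma~\ref{upper}(ii) bounds
the right-hand side by $2^{-n}N^k\mu$. Now use (\ref{choice}).
\end{proof}

In particular, a bounded complex with $|\chi(V)|\ge C^{-n}h(V)>0$ has rank at
least $\exp(n/(eC))$, whatever the constant $C$ is. The tensor square gives a
nontrivial bound only for $C<2$.

\section{Graded complexes}\label{graded}

\subsection{The Betti polynomial}

Let $S=\C[x_1,\ldots,x_n]$, where $x_i$ has positive integer degree $w_i$. In
this section $V$ is a periodic complex of graded free $S$-modules of finite
rank $N$. We assume that its differential has degree zero and that
$0<h(V)<\infty$. Then $N\ge2$. Choose a homogeneous basis, and set
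$$P(t)=\sum_{v\text{ even}}t^{\deg v}-\sum_{v\text{ odd}}t^{\deg v},
\qquad \delta=\bigl(w_1\cdots w_n\,h(V)\bigr)^{1/n},$$
where $v$ runs over the basis. We call $P$ the {\em Betti polynomial\/} of
$V$. Its coefficients are integers whose absolute values add up to at most
$N$. For the Koszul complex of a homogeneous system of parameters, $\delta$ is
the geometric mean of the degrees of the parameters.

It is classical that $P$ vanishes to order at least $n$ at $t=1$. The
following theorem is a quantitative form of this fact.

\begin{thm}\label{arc}
For every real $\theta$ one has
$$|P(e^{i\theta})|\le\Bigl(\frac{e\,\delta\,|\theta|\log N}n\Bigr)^n.$$
\end{thm}

\begin{proof}
Let us show first that
\begin{equation}\label{tensor}
h(V^{\otimes k})\le N^{k-1}h(V).
\end{equation}
Let $W=V^{\otimes(k-1)}$. The basis vectors of $W$ of degree at most $a$
generate a subcomplex $W_{\le a}$. Since the degrees $w_i$ are positive, the
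quotient $W_{\le a}/W_{\le a-1}$ has the form $C_a\otimes_\C S(-a)$, where
$C_a$ is a periodic complex of vector spaces. The corresponding quotient of
$W\otimes V$ has cohomology $H(C_a)\otimes H(V)$. Since
$\sum_a\dim C_a=N^{k-1}$, this gives (\ref{tensor}).

Each graded component $(V^{\otimes k})_m$ is a finite-dimensional complex, so
its Lefschetz number can be computed on the terms. Write $V=E\otimes_\C S$,
where $E$ is spanned by the basis. Then $V^{\otimes k}=E^{\otimes k}\otimes_\C
S$, and $\sigma$ acts trivially on $S$. Lemma~\ref{supertrace}, applied to the
operator $t^{\deg}$ on $E$, gives
$$\sum_m\Lef\bigl(\sigma,(V^{\otimes k})_m\bigr)\,t^m
=\frac{P(t^k)}{\prod_j(1-t^{w_j})}.$$
By (\ref{lefbound}) and (\ref{tensor}), the left-hand side is a Laurent
polynomial whose absolute value on the unit circle is at most $N^{k-1}h(V)$.
Substituting $t=e^{i\theta/k}$ and using $|1-t^{w_j}|\le w_j|\theta|/k$, we
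obtain
$$|P(e^{i\theta})|\le\frac{N^{k-1}}{k^n}\,(\delta|\theta|)^n.$$
It remains to choose $k$ as in (\ref{choice}).
\end{proof}

\subsection{Main bounds}

Let $g$ be a positive integer. We say that $V$ {\em has a gap of length $g$\/}
if $P$ contains no negative powers of $t$ and
$$P(t)\equiv c\pmod{t^g}\qquad\text{for a constant }c\neq0.$$
For instance, this holds if one basis vector has degree $0$ and all the others
have degree at least $g$.

\begin{thm}\label{gap}
Assume that $V$ has a gap of length $g$. Then
$$\log2N\ \ge\ \min\Bigl\{\frac n2,\
\Bigl(\frac{n^2g}{2e\delta}\Bigr)^{1/3}\Bigr\}.$$
\end{thm}

\begin{thm}\label{zerofree}
Assume in addition that $P$ has no zeros in the open unit disc. Then
$$\log N\ \ge\ \frac n4\min\Bigl\{1,\ \Bigl(\frac g\delta\Bigr)^{1/2}\Bigr\}.$$
\end{thm}

Both theorems follow from the next lemma, which carries the estimate of
Theorem~\ref{arc} inside the disc.

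\begin{lem}\label{inside}
Assume that $P$ contains no negative powers of $t$. Then for every $s>0$ one
has
$$\log|P(e^{-s})|\ \le\ \log N-\frac n2
\min\Bigl\{1,\ \frac n{e\,\delta s\log N}\Bigr\}.$$
\end{lem}

\begin{proof}
The function $f(z)=P(e^{-z})$ is entire, and $|f(z)|\le N$ for
$\operatorname{Re}z\ge0$. Thus $\log|f|$ is subharmonic and bounded above in
this half-plane, so it is majorized by its Poisson integral:
$$\log|f(s)|\le\frac1\pi\int_{-\infty}^{\infty}
\log|f(i\theta)|\,\frac{s\,d\theta}{s^2+\theta^2}.$$
Set $\theta_0=n/(e\delta\log N)$ and $y=\theta_0/s$. The range
$|\theta|\ge\theta_0$ contributes at most $\log N$. For $|\theta|<\theta_0$,
Theorem~\ref{arc} gives $\log|f(i\theta)|\le-n\log(\theta_0/|\theta|)$. Hence
$$\log|f(s)|\le\log N-\frac{2n}\pi\int_0^y\frac{\log(y/u)}{1+u^2}\,du
=\log N-\frac{2n}\pi\int_0^y\frac{\arctan u}u\,du.$$
The last integrand is positive and is at least $1-u^2/3$. Therefore the
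integral is at least $\frac89\min\{1,y\}$. Since $16/(9\pi)>1/2$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Put $M=\log2N$ and $s=M/g$. The constant term $c$ of $P$ is a nonzero integer,
so
$$|P(e^{-s})|\ge1-Ne^{-gs}=\tfrac12.$$
By Lemma~\ref{inside} and the inequality $\log N\le M$, we get
$$M\ge\frac n2\min\Bigl\{1,\ \frac{ng}{e\delta M^2}\Bigr\}.$$
Thus either $M\ge n/2$ or $M^3\ge n^2g/(2e\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zerofree}]
Put $L=\log N$. By assumption, $P/c$ has a holomorphic logarithm $F$ in the
unit disc with $F(0)=0$. This function vanishes at $0$ to order at least $g$,
and $\operatorname{Re}F\le L$. It follows that $\phi=F/(2L-F)$ is holomorphic
in the disc, that $|\phi|\le1$, and that $\phi$ also vanishes at $0$ to order
at least $g$. By the Schwarz lemma, $|\phi(t)|\le|t|^g$.

Take $s=(\log3)/g$. At $t=e^{-s}$ we have $|\phi|\le1/3$, and so
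$$|F|=\Bigl|\frac{2L\phi}{1+\phi}\Bigr|\le L.$$
Hence $\log|P(e^{-s})|\ge-L$, and Lemma~\ref{inside} gives
$$2L\ge\frac n2\min\Bigl\{1,\ \frac{ng}{e\delta L\log3}\Bigr\}.$$
Since $4e\log3<16$, either $L\ge n/4$ or $L^2\ge n^2g/(16\delta)$.
\end{proof}

\section{Applications}\label{applications}

In this section all the variables $x_i$ have degree $1$, so that
$\delta=h(V)^{1/n}$. In the first three subsections we bound $\delta$ in terms
of degrees.

\subsection{Complexes of line bundles}

\begin{cor}\label{linebundles}
Let $\VV$ be an exact complex on $\P^{n-1}$, bounded or periodic, whose terms
are direct sums of line bundles. Assume that $\OO$ occurs a different number
of times in $\VV^+$ and in $\VV^-$, and that every other summand is $\OO(-a)$
with $g\le a\le\Lambda$, where $g$ and $\Lambda$ are positive integers. Then
$$\rk\VV\ \ge\ \frac12\exp\Bigl(\frac n3\Bigl(\frac g\Lambda\Bigr)^{1/3}\Bigr).$$
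\end{cor}

\begin{proof}
The complex $V=\bigoplus_mH^0(\P^{n-1},\VV(m))$ is free of rank $N=\rk\VV$,
and $h(V)<\infty$. Its Betti polynomial has a nonzero constant term. Hence
$h(V)>0$, and $V$ has a gap of length $g$. Also $g\le\Lambda$, because
$P(1)=0$ forces some summand other than $\OO$ to occur.

We claim that $H(V)_m=0$ for $m>\Lambda-n$. For such $m$ the terms of $\VV(m)$
have no higher cohomology. Let $\ZZ^\pm\subset\VV^\pm$ be the kernels of the
differential. The exact triples
$$0\to\ZZ^\pm\to\VV^\pm\to\ZZ^\mp\to0$$
give isomorphisms $H^q(\ZZ^\mp(m))\simeq H^{q+1}(\ZZ^\pm(m))$ for all $q\ge1$.
These groups vanish for $q\ge n$, so $H^1(\ZZ^\pm(m))=0$. This proves the
claim.

The basis vectors of $V$ have nonnegative degrees. Therefore
$$h(V)\le N\dim S_{\le\Lambda-n}=N\binom\Lambda n\le N\Bigl(\frac{e\Lambda}n\Bigr)^n.$$
If $\log2N\ge n/2$, there is nothing to prove. Otherwise
$\delta\le e^{3/2}\Lambda/n$, and Theorem~\ref{gap} gives
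$(\log2N)^3\ge n^3g/(2e^{5/2}\Lambda)$. Finally, $2e^{5/2}<27$.
\end{proof}

\subsection{Complexes with a multiplication}

\begin{cor}\label{algebras}
Let $A$ be a periodic complex of graded free $S$-modules of finite rank, with
differential of degree zero. Suppose that $A$ has a homogeneous basis
consisting of an even cocycle $1$ of degree $0$ and of vectors of degree at
least $g\ge1$. Suppose also that $1$ is a left unit for some morphism of
complexes $A\otimes_SA\to A$. If the annihilator of the class of $1$ contains
a system of parameters of degrees at most $D$, then
$$\rk A\ \ge\ \frac12\exp\Bigl(\frac12\Bigl(\frac{n^2g}D\Bigr)^{1/3}\Bigr).$$
\end{cor}

\begin{proof}
Let $f_1,\ldots,f_n$ be the parameters, and write $f_i\cdot1=du_i$ with $u_i$
odd and homogeneous. Then $g\le\deg u_i\le D$. Left multiplication by $u_i$ is
a homotopy between $f_i$ and $0$. By Lemma~\ref{upper}(ii) we have
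$h(A)\le N(D/2)^n$, where $N=\rk A$.

If $\log2N\ge n/2$, we are done because $g\le D$. Otherwise
$\delta\le e^{1/2}D/2$, and Theorem~\ref{gap} gives
$(\log2N)^3\ge n^2g/(e^{3/2}D)\ge n^2g/(8D)$.
\end{proof}

\subsection{Dg manifolds}

Let $E$ be a finite-dimensional $\Z/2\Z$-graded vector space, with an
additional grading concentrated in degrees at least $g\ge1$. Consider the free
supercommutative algebra $A=S\otimes\Sym E$, equipped with an odd $S$-linear
derivation $d$ of degree zero such that $d^2=0$. This is the algebra of
functions on a graded dg manifold over $\C^n$, and $A_0=A\otimes_S\C$ is the
algebra of functions on its fiber over the origin. We impose no bound on the
dimension of $E$.

\begin{cor}\label{dg}
Assume that some homogeneous system of parameters of $S$, of degrees at most
$D$, consists of coboundaries in $A$. Then
$$h(A_0)\ \ge\ \exp\Bigl(\frac n4\Bigl(\frac gD\Bigr)^{1/2}\Bigr).$$
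\end{cor}

\begin{proof}
We can assume that $N=h(A_0)$ is finite. Identify $A$ with $S\otimes A_0$ and
write $d=d_0+d_1$, where $d_0$ is the differential of $A_0$. Choose a
deformation retraction of $A_0$ onto $H(A_0)$ which preserves the degree. The
operator $d_1$ strictly lowers the degree of the factor $A_0$. Thus the series
in the homological perturbation lemma are finite on each element, and $A$ is
homotopy equivalent over $S$ to a graded free complex $V=S\otimes H(A_0)$ of
rank $N$.

Each graded component of $A_0$ is finite-dimensional and has the same Euler
characteristic as its cohomology. Hence the Betti polynomial of $V$ is
$$P(t)=\frac{\prod_i(1-t^{a_i})}{\prod_j(1-t^{b_j})},$$
where $a_i$ and $b_j$ are the degrees of the odd and the even generators. In
particular, $P\equiv1\pmod{t^g}$, and $P$ has no zeros in the open unit disc.

As in the preceding proof, $g\le D$ and the parameters are homotopic to zero
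on $A$, hence on $V$. So $h(V)\le N(D/2)^n$. If $\log N\ge n/4$, we are done.
Otherwise $\delta\le e^{1/4}D/2<D$, and Theorem~\ref{zerofree} applies.
\end{proof}

\subsection{Examples}

\

1. Let $E$ and $F$ be nonzero matrix factorizations of a function $w$ with an
isolated critical point of Milnor number $\mu$. Differentiating the identity
$d_F^2=w$ shows that the partial derivatives of $w$ are homotopic to zero on
the periodic complex $\Hom(E,F)$. With $N=\rk E\cdot\rk F$,
Theorem~\ref{euler}(ii) gives
$$|\chi(\Hom(E,F))|\le N\Bigl(\frac{e\log N}{2n}\Bigr)^n\mu.$$
By~\cite{PV2}, the Euler characteristic on the left is the canonical pairing
of the Chern characters of $E$ and $F$.
\medskip

2. Let us check that Theorem~\ref{gap} cannot be deduced from linear
constraints on Betti numbers. Consider the degree sequence
$$0,\quad n,\quad n+1^2,\quad\ldots,\quad n+(n-1)^2.$$
By~\cite{HK}, the pure Betti table with these degrees and with $\beta_0=1$ is
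given by
$$\beta_{m+1}=\prod_{0\le i<n,\ i\neq m}\frac{n+i^2}{|i^2-m^2|},
\qquad0\le m<n.$$
Some multiple of this table is the table of a module of finite
length~\cite{ES}. Hence it satisfies every homogeneous linear inequality that
holds for such modules.

The numerator of $\beta_{m+1}$ is at most
$$((n-1)!)^2\prod_{i\ge1}\Bigl(1+\frac n{i^2}\Bigr)
=((n-1)!)^2\,\frac{\sinh(\pi\sqrt n)}{\pi\sqrt n}.$$
The denominator is $((n-1)!)^2$ for $m=0$ and $(n-1-m)!\,(n-1+m)!/2$ for
$m>0$, so it is at least $((n-1)!)^2/2$. It follows that
$\sum_j\beta_j\le ne^{\pi\sqrt n}$.

The length attached to this table is
$\prod_{0\le i<n}(n+i^2)/n!\le(n-1)!\,e^{\pi\sqrt n}$, which is less than
$n^n$ for large $n$. Thus the table has $g=n$ and $\delta\le g$. For an actual
complex with these invariants, Theorem~\ref{gap} requires a rank of at least
$\frac12\exp(n^{2/3}/2)$.

\begin{rems}
1. The bounds in Theorems~\ref{gap} and~\ref{zerofree} are unchanged when $V$
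is pulled back under the map $x_i\mapsto x_i^q$, since $g$ and $\delta$ are
both multiplied by $q$.

2. We do not know whether the assumption on the zeros of $P$ can be dropped in
Theorem~\ref{zerofree}. To remove the gap assumption by this method, one would
need a lower bound for $h(V^{\otimes k})$ that does not rely on Euler
characteristics. In characteristic $2$ the Tate construction provides such a
bound~\cite{V}, and we do not know a substitute for it over $\C$.
\end{rems}

\end{document}
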